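\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\La}{\Lambda}
\newcommand{\dks}{d_{KS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gaussian fluctuations and Lee--Yang zeros at zero field]{Gaussian fluctuations for spin systems and point processes: optimal rates, and Lee--Yang zeros at zero field}
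\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Ghosh, Tran and Tran proved a central limit theorem with rate $\log|\La|\cdot|\La|^{-1/2}$ for the total spin of a Lee--Yang ferromagnet whose external field is bounded away from zero. We obtain the optimal rate $|\La|^{-1/2}$, and we let the field vanish. For one-component models, and for isotropic models with any number $N$ of components, the only hypothesis needed at zero field is bounded susceptibility. The main tool is a lower bound on the first Lee--Yang zero in terms of the two-point function alone. We also derive from the Lee--Yang property a Simon-type inequality for every $N$. It follows that bounded susceptibility, exponential decay of correlations and a gap in the Lee--Yang zeros are equivalent for these models. In view of the recent proofs of exponential decay, the planar $O(N)$ model with $N\ge3$ satisfies the Berry--Esseen bound, and has a pressure that is analytic in the field, at every temperature and every field. We also prove the quantitative Marcinkiewicz theorem in a form that is sharp in all its parameters, and apply it to $\alpha$-determinantal processes.
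\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian fluctuations and zero-free regions}

Dinh, Ghosh, Tran and Tran \cite{DGTT} obtain central limit theorems for strongly dependent systems from a disk on which the characteristic function has no zeros. For the total spin of a ferromagnet in a box $\La$, the Lee--Yang theorem supplies the disk. The resulting rate is $O(\log|\La|\cdot|\La|^{-1/2})$, provided that the external field stays a fixed distance inside a cone.

One expects more. The rate should be $|\La|^{-1/2}$, and it should hold at zero field whenever the susceptibility is finite. Removing the logarithm is the easy part. Zero field is harder, because the origin lies on the line that carries the Lee--Yang zeros, and the Lee--Yang theorem does not say how close they come. We show that their distance from the origin is controlled by the two-point function. The argument uses no expansion and no correlation inequality, so it does not depend on the number of spin components.

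Throughout, $\hat X=(X-\E X)/\Var[X]^{1/2}$, $\kappa_n(X)$ is the $n$-th cumulant of $X$, and $\dks(\hat X)$ is the Kolmogorov--Smirnov distance from $\hat X$ to $N(0,1)$.

\subsection{Spin systems and Lee--Yang theory}

Let $\La\subset\Z^d$ be finite and nonempty, and let $|x-y|$ be the $\ell^1$ distance. Each site carries a spin $s_x=(s_x^1,\dots,s_x^N)\in\R^N$. We absorb the inverse temperature into the nearest-neighbour couplings $J^i_{xy}=J^i_{yx}$ and the field $h=(h_x)_{x\in\La}$. The partition function is
\[
Z(h)=\int\exp\Big(\sum_{(x,y)\subset\La}\sum_{i=1}^NJ^i_{xy}s_x^is_y^i+\sum_{x\in\La}h_x\cdot s_x\Big)\prod_{x\in\La}d\mu_0(s_x),\qquad h_x\in\C^N,
\]
where the dot product is bilinear. For real $h$ we write $\E_h$ for the Gibbs expectation. The total spin is $S_\La=\sum_xs_x$.

\begin{model}\label{model}
The probability measure $\mu_0$ is $O(N)$-invariant and compactly supported, and is scaled so that $\max\{|s|:s\in\operatorname{supp}\mu_0\}=1$. The couplings satisfy $|J^i_{xy}|\le R$ for some $R\ge1$, and one of the following holds.
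\begin{itemize}
\item[(a)] $J^1_{xy}\ge\sum_{i\ge2}|J^i_{xy}|$ on every edge, and $\int e^{us^1}d\mu_0\ne0$ for $\Re u>0$.
\item[(b)] $N\ge2$, $J^1_{xy}\ge\max_{i\ge2}|J^i_{xy}|$ on every edge, and $\int e^{us^1-c|s|^2}d\mu_0\ne0$ for $\Re u>0$ and all $c\ge0$.
\end{itemize}
The system is \emph{isotropic} if $J^i_{xy}=J_{xy}$ does not depend on $i$. This is automatic for $N=1$.
\end{model}

Case (b) contains the uniform measure on every sphere $\mathbb S^{N-1}$, $N\geq2$. The two cases together contain all the models of \cite{DGTT}. Put
\[
\Omega=\Big\{h\in\R^N:h^1\ge\sum_{i\ge2}|h^i|\Big\},\qquad G_{xy}=\E_0[s_x^1s_y^1].
\]
The zero-field two-point function $G_{xy}$ is nonnegative (see Section \ref{s:three}). We measure its size by
\[
\chi_\La=\max_x\sum_yG_{xy},\qquad \Gamma_\La=\big\|\big(\sqrt{G_{xy}}\,\big)_{x,y\in\La}\big\|_{\rm op}\le\max_x\sum_y\sqrt{G_{xy}} .
\]

\begin{theorem}[Optimal CLT for the total spin]\label{t:clt}
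Consider a system as in Model \ref{model}, in a real field with $|h_x|\le R$. Assume one of the following:
\begin{itemize}
\item[(i)] $h_x^1\ge\delta>0$ for all $x$;
\item[(ii)] $h_x\in\Omega$ for all $x$, and $\Gamma_\La\le\Gamma$;
\item[(iii)] $h_x\in\Omega$ for all $x$, the system is isotropic, and $\chi_\La\le\chi$.
\end{itemize}
Then for every unit vector $\theta\in\R^N$ the variable $X=\theta\cdot S_\La$ satisfies
\[
\dks(\hat X)\le C|\La|^{-1/2},\qquad \Var[X]\ge|\La|/C,\qquad|\kappa_n(X)|\le n!\,C^n|\La|\quad(n\ge2).
\]
The constant $C$ depends only on $d,\mu_0,R$, and on $\delta$, $\Gamma$ or $\chi$ respectively.
\end{theorem}

The rate cannot be improved. For Ising spins, $X$ is an integer with variance $O(|\La|)$, so it has an atom of mass at least $c|\La|^{-1/2}$.

A bounded boundary condition $(v_y)_{y\in\partial\La}$ adds $\sum_yJ^i_{xy}v_y^i$ to $h_x^i$. Hence case (i) allows all such boundary conditions with $v_y^1\ge0$, and cases (ii) and (iii) allow those with $v_y\in\Omega$. The quantities $\Gamma_\La$ and $\chi_\La$ always refer to the free system at zero field.

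Theorems 1.3 and 1.4 of \cite{DGTT} assume $h_x^1-\sum_{i\ge2}|h_x^i|\ge\delta$, which is a special case of (i), and they lose a factor $\log|\La|$. Case (i) follows by standard arguments from the Lee--Yang theorem. The substance of Theorem \ref{t:clt} is in cases (ii) and (iii), which rest on the next two results.

\begin{theorem}[The two-point function controls the Lee--Yang zeros]\label{t:gap}
In Model \ref{model},
\[
Z\big((z_xe_1)_{x\in\La}\big)\ne0\qquad\text{whenever }z_x\in\C\text{ and }|z_x|<1/\Gamma_\La\text{ for all }x.
\]
Moreover, let $\rho=1/(4N\Gamma_\La)$ and $\tau\ge0$. Then $Z(h+w)\ne0$ whenever, for all $x$,
\[
h_x\in\Omega,\qquad|h_x|\le\tau,\qquad w_x\in\C^N,\qquad|w_x|<\sqrt{\tau^2+\rho^2}-\tau .
\]
\end{theorem}

The proof does not use the lattice or the bound $R$. It applies to ferromagnetic pair interactions of any range on any finite set.

\begin{theorem}[Lee--Yang gap, mass gap and susceptibility]\label{t:equiv}
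Consider a family of systems as in Model \ref{model}, with the same $d,\mu_0,R$. The following are equivalent, all constants being uniform over the family:
\begin{itemize}
\item[(1)] $G_{xy}\le Ae^{-m|x-y|}$ for some $A,m>0$;
\item[(2)] $\Gamma_\La$ is bounded;
\item[(3)] for some $\rho>0$, $Z$ does not vanish at the constant fields $te_1$ with $t\in\C$, $|t|<\rho$.
\end{itemize}
If the systems are isotropic, these conditions are also equivalent to
\begin{itemize}
\item[(4)] $\chi_\La$ is bounded.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:ON}
Consider the $O(N)$ model, $N\ge1$: the measure $\mu_0$ is uniform on $\mathbb S^{N-1}$, $J^i_{xy}=\beta$, and the field $h\in\R^N$ is constant. Suppose that $\chi_\La$ is bounded over all cubes $\La$. Then the bounds of Theorem \ref{t:clt} hold on cubes, uniformly for $h$ in compact subsets of $\R^N$. The pressure $\lim|\La|^{-1}\log Z(h)$ is real-analytic on all of $\R^N$. If $d=2$ and $N\ge3$, these conclusions hold for every $\beta$.
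\end{corollary}

The last assertion uses the recent proof of exponential decay in the plane \cite{OAI}; see also \cite{DHY,Li}. Case (b) of Model \ref{model} uses the recent Lee--Yang theorems of Liu \cite{Liu} and Sun \cite{Sun}. These works are preprints. Our theorems in case (a) depend only on classical results.

The closest earlier results at zero field concern Ising spins. Newman \cite{N80} proved the CLT under finite susceptibility, using the FKG inequality. Liu, Shao, Xie and Xu \cite{LSXX} obtained the rate $|\La|^{-1/2}$ for all $\beta<\beta_c$ from the random-cluster representation; see also \cite{GP}. Their result includes long-range interactions, which (iii) does not. Analyticity of the Ising pressure at $h=0$ for all $\beta<\beta_c$ is due to Ott \cite{Ott}, and its relation to the first Lee--Yang zero to Jiang and Newman \cite{JN}.

In Theorem \ref{t:equiv}, the implication (3)$\Rightarrow$(1) follows the method of Penrose and Lebowitz \cite{PL}; see also \cite{FR}. The implication (4)$\Rightarrow$(1) is due to Simon \cite{Si} for Ising spins and to Aizenman and Simon \cite{AS} for $N=2,3,4$. Subcritical exponential decay for general real spins is proved in \cite{PV}. To our knowledge, Theorem \ref{t:gap} is new even for Ising spins, (1)$\Rightarrow$(3) is new for $N\ge2$, and (4)$\Rightarrow$(1) is new for $N\ge5$.

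\begin{remark}
The proofs also apply to tori of even side length. There, for translation-invariant couplings, $\chi_\La=\Var_0[S^1_\La]/|\La|$. So for an isotropic system on a torus, a zero-field variance of order $|\La|$ already implies the Berry--Esseen bound. Some hypothesis is needed, since the CLT fails for the low-temperature Ising model at zero field. We do not know whether (4) implies (1) for all the anisotropic systems of Model \ref{model}.
\end{remark}

\subsection{Linear statistics of $\alpha$-determinantal processes}

Let $K$ be a Hermitian kernel defining a bounded, positive semi-definite, locally trace class operator on $L^2(\R^d,\mu)$. Let $\alpha=2/m$ or $\alpha=-1/m$ with $m$ a positive integer, and assume $\|K\|_{\rm op}\le m$ in the second case. Let $\xi$ be an $\alpha$-determinantal process with kernel $K$ \cite{ST}, and write $\xi(\varphi)=\sum_{x\in\xi}\varphi(x)$.

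\begin{theorem}\label{t:det}
If $\varphi$ is real, bounded and compactly supported, and $X=\xi(\varphi)$ has positive variance, then
\[
\dks(\hat X)\le C\|\varphi\|_\infty\Var[X]^{-1/2}.
\]
The constant $C$ is universal for $\alpha<0$, and depends only on $\alpha\|K\|_{\rm op}$ for $\alpha>0$.
\end{theorem}

For $\varphi(\cdot/L)$, this removes from \cite[Theorem 1.5]{DGTT} the factor $\log L$, the bound on the intensity, and the assumption $\Var[X]^{1/2}/\log L\to\infty$. For $\alpha<0$ the result can also be deduced from \cite[Theorem 12.2]{MS}, once the zero-free strip of Section \ref{s:det} is noticed. For projection kernels it is implicit in the cumulant estimates of Breuer and Duits \cite{BD}.

\section{A technical tool: the sharp quantitative Marcinkiewicz theorem}

\begin{theorem}\label{t:marc}
Let $X$ be a real random variable with variance $\sigma^2>0$, and let $a,b>0$. Suppose that
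\[
M:=\max_\pm\log\E\big[e^{\pm a(X-\E X)}\big]<\infty,
\]
and that $\E[e^{uX}]\ne0$ for $|\Re u|<a$, $|\Im u|<b$. Put
\[
\lambda=\frac1b+\frac1a\log\Big(2+\frac{M}{a^2\sigma^2}\Big).
\]
Then, for a universal constant $A$,
\[
\dks(\hat X)\le A\lambda/\sigma,\qquad|\kappa_n(X)|\le n!\,(A\lambda)^{n-2}\sigma^2\quad(n\ge3).
\]
\end{theorem}

The proof is in Appendix \ref{app}. For a zero-free disk of radius $r$, take $a=b=r/2$. The term $\log^+M$ of \cite[Corollary 2.3]{DGTT} is then replaced by $\log(2+M/(a\sigma)^2)$. This is bounded when $M$ is of the same order as for a Gaussian. Letting $a\to\infty$ gives bounds for zero-free strips, of the kind found by Michelen and Sahasrabudhe \cite{MS} and by Eremenko and Fryntov \cite{EF}.

\begin{proposition}[Sharpness]
Let $a,b>0$ and $T\ge1$. Over all $X$ as in Theorem \ref{t:marc} with $\sigma=1$ and $M\le Ta^2$, the supremum of $\dks(\hat X)$ is comparable, with universal constants, to $\min\{1,\ b^{-1}+a^{-1}\log(1+T)\}$.
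\end{proposition}

\begin{proof}
Only the lower bound needs proof. By Chebyshev's inequality, a variable of variance $1$ on a lattice of span $\ell$ has an atom of mass at least $c\min(1,\ell)$. Its distance from the Gaussian is at least half of that mass.

The normalized sum of $n=\lceil b^2\rceil$ independent signs has $M\le a^2/2$, span $2/\sqrt n$, and no zeros with $|\Im u|<b$. Next let $t=\log(1+T)$ and $\ell=t/a$, and let $X$ be $\ell$ times a Poisson variable of mean $\ell^{-2}$. Then $\E[e^{uX}]$ has no zeros, and $M=\ell^{-2}(e^t-1-t)\le a^2e^t/2\le Ta^2$. These two examples give the two terms.
\end{proof}

\section{CLTs in spin systems, with and without a field}

\subsection{The Lee--Yang theorem}

Let $\mathcal L_m$ be the class of entire functions $F$ on $\C^m$ such that $F(0)\neq0$, $F$ is real on $i\R^m$, and $F$ is a locally uniform limit of polynomials with no zeros in $\{\Re z_j>0\text{ for all }j\}$. By Hurwitz's theorem, $F$ has no zeros in that set. Factoring each approximating polynomial in the variable $z_j$ shows that
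\begin{equation}\label{e:pick}
\Re(\partial_jF/F)\ge0\qquad\text{when all }\Re z_k>0 .
\end{equation}

Let $E=\{e_1\}$ if $N=1$, and $E=\{e_1\pm ie_j:2\le j\le N\}$ if $N\ge2$. We use the coordinates $h_x=\sum_{e\in E}z_{x,e}\,e$ and write $F(z)=Z(h)$. For $N\geq2$, every decomposition $h^1=\sum_{j\ge2}a_j$ gives a representation
\begin{equation}\label{e:coord}
h=\sum_{j\ge2}\sum_\pm\frac{a_j\mp ih^j}{2}\,(e_1\pm ie_j).
\end{equation}
It follows that the half-planes $\Re z_{x,e}>0$ parametrize the set $\Re h_x^1>\sum_{j\ge2}|\Im h_x^j|$. If $z$ is purely imaginary, then each $h_x^1$ is imaginary and the other components are real. In that case $F(z)$ is real, by the symmetry $s^1\mapsto-s^1$.

\begin{theorem}[Lee--Yang theorem \cite{N74,LS,Liu,Sun}]\label{t:LY}
In Model \ref{model}, $F\in\mathcal L_{|E||\La|}$. In particular, $Z(h)\ne0$ if $\Re h_x^1>\sum_{j\ge2}|\Im h_x^j|$ for all $x$.
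\end{theorem}

Case (a) is the theorem of Lieb and Sokal \cite[Sections 3--5]{LS}. The coupling condition there says that the interaction is a nonnegative combination of the products $(e\cdot s_x)(e'\cdot s_y)$, $e,e'\in E$. Case (b) is \cite[Theorem 1]{Sun}, whose proof (Section 3.3 there) constructs the approximating polynomials. The isotropic spherical case is also \cite[Theorem 1.1]{Liu}.

Setting $z_{x,e}=z_x/|E|$ shows that $F_1(z):=Z((z_xe_1)_x)$ belongs to $\mathcal L_{|\La|}$. We write $m_x=\partial_xF_1/F_1$. We will use \eqref{e:pick} together with the Schwarz--Pick inequality: if $\phi$ is holomorphic with $\Re\phi\ge0$ on $\Re t>0$, then
\begin{equation}\label{e:SP}
|\phi'(t)|\le\Re\phi(t)/\Re t .
\end{equation}

\subsection{A three-point inequality}\label{s:three}

For $F\in\mathcal L_m$ put $P(\xi)=F(-i\xi)$. On the set of $\xi\in\R^m$ where $P(\xi)\ne0$, put $u=-\log|P|$. Subscripts on $u$ denote partial derivatives. Note that
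\begin{equation}\label{e:ujk}
u_{jk}(\xi)=(\partial_j\partial_k\log F)(-i\xi).
\end{equation}

\begin{lemma}\label{l:three}
Wherever $u$ is defined, and for all indices $j,k,l$, not necessarily distinct,
\[
u_{jk}\ge0,\qquad u_{jkl}^2\le4\,u_{jk}\,u_{kl}\,u_{lj}.
\]
\end{lemma}

\begin{proof}
Let $\HH$ be the upper half-plane. If a polynomial $p$ has no zeros in $\HH^m$, then $\Im(\partial_jp/p)\le0$ there. Hence $(a-\partial_j)p$ has no zeros in $\HH^{m+1}$, where $a$ is a new variable. Apply this three times to polynomials $p_n\to P$, and evaluate at $\xi+(i/n,\dots,i/n)$. By Hurwitz's theorem, the polynomial
\[
q(a,b,c)=P(\xi)^{-1}\big[(a-\partial_j)(b-\partial_k)(c-\partial_l)P\big](\xi),
\]
in which $abc$ has coefficient $1$, has no zeros in $\HH^3$. In the translated variables $A=a+u_j$, $B=b+u_k$, $C=c+u_l$, it equals
\[
ABC-u_{kl}A-u_{lj}B-u_{jk}C+u_{jkl}.
\]
Substitute $(A,B,C)=t(\lambda_1,\lambda_2,\lambda_3)$ with all $\lambda_i>0$. This gives a real cubic in $t$ with no nonreal roots. Its discriminant is nonnegative, that is,
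\[
27\lambda_1\lambda_2\lambda_3\,u_{jkl}^2\le4(\lambda_1u_{kl}+\lambda_2u_{lj}+\lambda_3u_{jk})^3 .
\]
Since the $\lambda_i$ are arbitrary, the second derivatives are nonnegative. Now take $\lambda_1=(u_{kl}+\varepsilon)^{-1}$, $\lambda_2=(u_{lj}+\varepsilon)^{-1}$, $\lambda_3=(u_{jk}+\varepsilon)^{-1}$, and let $\varepsilon\downarrow0$.
\end{proof}

The use of $a-\partial_j$ comes from \cite{LS}. For multi-affine polynomials and distinct indices, the lemma restates the nonnegativity of Rayleigh differences \cite{Br} as a condition on a discriminant. Applied to $F_1$ at $\xi=0$, it gives $G_{xy}\ge0$.

\subsection{The no-zeros condition}

Lemma \ref{l:three} gives a closed differential inequality for the matrix of square roots of the second derivatives of $u$.

\begin{proposition}\label{p:gap}
Let $F\in\mathcal L_m$ and $\gamma=\|(\sqrt{u_{jk}(0)})_{j,k}\|_{\rm op}$. Let $\rho>0$ satisfy $\rho\gamma\le1$, and let $\tau\in\R$. Then $F(z)\ne0$ whenever $|z_j-\tau|<\sqrt{\tau^2+\rho^2}$ for all $j$.
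\end{proposition}

\begin{proof}
\emph{Step 1: $P$ has no zeros in $(-\rho,\rho)^m$.} Fix $\eta\in[-1,1]^m$, and suppose that $t\mapsto P(t\eta)$ has a first positive zero $T<\rho$. For $0\le t<T$, let $g(t)$ be the symmetric matrix with entries $g_{jk}(t)=\sqrt{u_{jk}(t\eta)}$, and let $g^2$ be its matrix square. By Lemma \ref{l:three},
\[
\Big|\frac d{dt}u_{jk}(t\eta)\Big|\le\sum_l|u_{jkl}(t\eta)|\le2g_{jk}\sum_lg_{jl}g_{lk}=2g_{jk}\,(g^2)_{jk}.
\]
So the derivative of $\sqrt{u_{jk}(t\eta)+\varepsilon}$ is at most $(g^2)_{jk}$. Integrating and letting $\varepsilon\downarrow0$, we get
\[
0\le g(t)\le g(0)+\int_0^tg(t')^2\,dt'\qquad\text{entrywise}.
\]
The operator norm is monotone on matrices with nonnegative entries. Therefore $\|g(t)\|\le\gamma+\int_0^t\|g(t')\|^2dt'$, and comparison with the equation $y'=y^2$ gives
\[
\|g(t)\|\le\frac{\gamma}{1-\gamma t}\le\frac\gamma{1-\gamma T}.
\]
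Thus $t\mapsto u(t\eta)$ has a bounded second derivative on $[0,T)$, and so it is bounded. This contradicts $P(T\eta)=0$.

\emph{Step 2: passage to disks.} We must show that $P\ne0$ on $D^m$ for every open disk $D$ whose boundary passes through $\pm\rho$. It is enough to prove this with $\rho$ replaced by an arbitrary $\rho'<\rho$.

The map $\psi(w)=\rho'\tanh(w/2)$ is holomorphic for $|\Im w|<\pi$. It sends the strips $0<\pm\Im w<\pi$ onto $\pm\HH$. As $\vartheta$ runs over $(0,\pi)$, the images of the strips $\vartheta-\pi<\Im w<\vartheta$ run over all disks whose boundary passes through $\pm\rho'$. Put $Q(w)=P(\psi(w_1),\dots,\psi(w_m))$.

The function $P$ has no zeros in $\HH^m$, and none in $(-\HH)^m$ because it is real. By Step 1, it has none in a complex neighbourhood of $[-\rho',\rho']^m$. Hence, for small $\varepsilon>0$, the function $1/Q$ is holomorphic on the tube
\[
\Im w\in(0,\pi)^m\cup(-\varepsilon,\varepsilon)^m\cup(-\pi,0)^m .
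\]
Bochner's tube theorem \cite[Theorem 2.5.10]{Ho} states that a function holomorphic on a connected open tube extends holomorphically to its convex hull. Here $Q$ is holomorphic on the hull, and its product with the extension of $1/Q$ is identically $1$. So $Q$ has no zeros on the hull. Finally, the base of the hull contains
\[
\tfrac\vartheta\pi(0,\pi)^m+\big(1-\tfrac\vartheta\pi\big)(-\pi,0)^m=(\vartheta-\pi,\vartheta)^m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
For $F_1$ we have $u_{xy}(0)=G_{xy}$. The first assertion is therefore Proposition \ref{p:gap} with $\tau=0$.

For $F$, the second derivatives of $u$ at $0$ are the numbers $\E_0[(e\cdot s_x)(e'\cdot s_y)]$ with $e,e'\in E$. They are nonnegative by Lemma \ref{l:three}. Since $e+\bar e=e'+\bar e'=2e_1$, each of them is at most $4G_{xy}$. Hence $\gamma\le2|E|\Gamma_\La\le1/\rho$.

Let $N\geq2$. In \eqref{e:coord} for $h_x\in\Omega$, choose real $a_j\ge|h_x^j|$. The resulting coordinates satisfy $|z|^2\le a_j^2/2\le2\tau\Re z$, that is, $|z-\tau|\le\tau$. In \eqref{e:coord} for $w_x$, choose $a_j=w_x^1/(N-1)$. The resulting coordinates have modulus at most $|w_x|$. For $N=1$ both statements are trivial. So $h+w$ has coordinates in the disk of Proposition \ref{p:gap}.
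\end{proof}

\begin{example}
Proposition \ref{p:gap} is sharp up to a factor $\sqrt2$, and the square roots in it are needed. Give $\{\pm1\}^n$ the density $(\sum_xs_x)^2/n$ with respect to the uniform measure. Its Laplace transform $F=n^{-1}(\sum_x\partial_x)^2\prod_x\cosh z_x$ lies in $\mathcal L_n$, because $\sum_x\partial_x$ preserves the absence of zeros in a product of right half-planes, for nonconstant polynomials. Its covariances are $2/n$ off the diagonal. So the susceptibility is less than $3$, while $\gamma\sim\sqrt{2n}$. On the other hand, $F(t,\dots,t)=(1+n\sinh^2t)\cosh^{n-2}t$ vanishes at $t=i\arcsin(n^{-1/2})$.
\end{example}

\subsection{From susceptibility to exponential decay}

By the example, the implication (4)$\Rightarrow$(3) must use the interaction. It enters through the following inequality.

\begin{proposition}[Simon-type inequality for all $N$]\label{p:simon}
Consider an isotropic system as in Model \ref{model}. If $x\in B\subset\La$ and $y\in\La\setminus B$, then
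\[
G_{xy}\le\sum_{(w,v):\ w\in B,\ v\in\La\setminus B}J_{wv}\,(G_{xw}+G_{xv})(G_{wy}+G_{vy}).
\]
\end{proposition}

For $N\ge2$ we use the local Ward identity of Aizenman and Simon \cite{AS}. They combine it with a correlation inequality that is available for $N\le4$. The next lemma replaces that inequality. Superscripts denote components.

\begin{lemma}\label{l:four}
Consider an isotropic system as in Model \ref{model} with $N\ge2$. Let $b\in\R^\La$ and $Y^i=\sum_wb_ws_w^i$. Then for all $x,y\in\La$,
\[
\E_0[s_x^2\,Y^2\,s_y^1\,Y^1]\le\E_0[s_x^2Y^2]\;\E_0[s_y^1Y^1].
\]
\end{lemma}

\begin{proof}
Let $e=e_1+ie_2$. The real field $h_w=tb_we_2$ has the purely imaginary coordinates $z_{w,e}=-itb_w/2$ and $z_{w,\bar e}=itb_w/2$. By \eqref{e:ujk} and Lemma \ref{l:three}, the bilinear covariance of $e\cdot s_x$ and $e\cdot s_y$ in this field is nonnegative. Taking the real part,
\[
\phi(t):=\Cov_h(s_x^1,s_y^1)-\Cov_h(s_x^2,s_y^2)\ge0\qquad(t\in\R).
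\]
Isotropy gives $\phi(0)=0$, so $\phi''(0)\ge0$. In terms of joint cumulants at zero field,
\[
\phi''(0)=\kappa(s_x^1,s_y^1,Y^2,Y^2)-\kappa(s_x^2,s_y^2,Y^2,Y^2).
\]
The cumulant $\kappa(s_x^2,s_y^1,Y^2,Y^2)$ is unchanged when all spins are rotated in the $(1,2)$-plane. The generator of this rotation sends $s^2$ to $s^1$ and $s^1$ to $-s^2$. Differentiating gives
\[
\phi''(0)+2\kappa(s_x^2,s_y^1,Y^1,Y^2)=0.
\]
Hence $\kappa(s_x^2,s_y^1,Y^1,Y^2)\le0$. By reflection symmetry, this cumulant is the difference of the two sides of the asserted inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:simon} for $N\ge2$]
In the integral defining $\E_0[s_x^2s_y^1]$, rotate only the spins of $B$ in the $(1,2)$-plane. This change of variables preserves $\prod d\mu_0$, and it changes the interaction only on the edges leaving $B$. Differentiating in the angle gives
\[
G_{xy}=\sum_{w\in B,\,v\notin B}J_{wv}\,\E_0\big[s_x^2s_y^1(s_w^2s_v^1-s_w^1s_v^2)\big].
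\]
Every monomial in the spin components has nonnegative expectation, as one sees by expanding the Boltzmann factor. So the expectation attached to the edge $(w,v)$ is at most
\[
\E_0\big[s_x^2(s_w^2+s_v^2)\,s_y^1(s_w^1+s_v^1)\big].
\]
Apply Lemma \ref{l:four} with $b$ the indicator of $\{w,v\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:simon} for $N=1$]
We first show that
\begin{equation}\label{e:linear}
\E_h[s_x]\le\sum_wG_{xw}h_w\qquad\text{if all }h_w\ge0 .
\end{equation}
By continuity we may assume that all $h_w>0$. By \eqref{e:pick} and \eqref{e:SP}, the function $\phi(t)=m_x(th)$ satisfies $\phi'(t)\le\phi(t)/t$ for $t>0$. Thus $\phi(t)/t$ is nonincreasing. Since $\phi(0)=0$, we get $\phi(1)\le\phi'(0)$, which is \eqref{e:linear}.

We now use an Edwards--Sokal exploration at zero field. Given the spins, open each edge $(v,v')$ of $\La\setminus B$ independently with probability $1-\exp(-2J_{vv'}(s_vs_{v'})^+)$. A closed edge then has weight $\exp(-J_{vv'}|s_vs_{v'}|)$. Let $W$ be the open cluster of $y$. Condition on $W$ and on its spins, and suppose that $s_y>0$, so that all these spins are positive.

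The spins of $\La\setminus W$ then form a ferromagnet with the original couplings. Its field is $h_w=\sum_{v\in W}J_{wv}s_v\ge0$ at $w\in B$, and zero elsewhere. It also carries the even single-site factors $\exp(-J_{vv'}s_v|s_{v'}|)$, for $v\in W$ and $v'\notin B\cup W$.

We use the Griffiths--Ginibre inequalities \cite{Gi}: for even single-site measures, nonnegative couplings and nonnegative fields, products of the functions $s_w$ and $|s_w|$ have nonnegative means and covariances. They show that all conditional means of spins are nonnegative. They also show that the conditional mean of $s_x$ increases if we delete the extra factors and then reinstate the sites of $W$ with their couplings. By \eqref{e:linear}, this mean is at most $\sum_wG_{xw}h_w$. The case $s_y<0$ is symmetric. Therefore
\[
G_{xy}\le\sum_{w\in B,\,v\notin B}J_{wv}G_{xw}\,\E[s_vs_y\mathbf 1_{v\in W}]\le\sum_{w\in B,\,v\notin B}J_{wv}G_{xw}G_{vy}.
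\]
The last step uses $\E[s_vs_y\mathbf 1_{v\notin W}]\ge0$, which follows from the sign of the conditional means.
\end{proof}

\begin{corollary}\label{c:decay}
Consider an isotropic system as in Model \ref{model} with $\chi_\La\le\chi$, and let $\ell=\lceil8dR\chi\rceil$. Then $G_{xy}\le2^{-\lfloor|x-y|/\ell\rfloor}$. Consequently $\Gamma_\La\le C_d\,\ell^d$.
\end{corollary}

\begin{proof}
Fix $x$, and let $B_k=\{w\in\La:|w-x|\le k\}$. The sets of edges leaving the different $B_k$ are disjoint. The sum of $J_{wv}(G_{xw}+G_{xv})$ over all edges is at most $2dR\chi$. So for some $0\le k<\ell$, the sum over the edges leaving $B_k$ is at most $1/4$. If $|x-y|\ge\ell$, Proposition \ref{p:simon} with $B=B_k$ gives
\[
G_{xy}\le\tfrac12\max_{|w-x|\le\ell}G_{wy}.
\]
Iterate this, using $G_{wy}\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:equiv}}

The implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(4) are clear. Theorem \ref{t:gap} gives (2)$\Rightarrow$(3), and Corollary \ref{c:decay} gives (4)$\Rightarrow$(1). It remains to prove (3)$\Rightarrow$(1).

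Fix $x,y$, and let $c(t)=(\partial_ym_x)(t,\dots,t)$. This function is even and holomorphic on $U=\C\setminus\{it:t\in\R,\ |t|\ge\rho\}$. For real $t$ it is the covariance of $s_x^1$ and $s_y^1$ in the field $te_1$. In particular $c(0)=G_{xy}$.

\emph{A uniform bound.} We have $m_x(1,\dots,1)\le1$. So for $\Re t>0$, \eqref{e:pick} and Harnack's inequality give $\Re m_x(t,\dots,t)\le(1+|t|)^2/\Re t$. By \eqref{e:SP} in the variable $z_y$, and by evenness,
\[
|c(t)|\le(1+|t|)^2/(\Re t)^2\qquad(\Re t\ne0).
\]
On a circle $|t|=\rho'<\rho$ we have $|t^2+\rho'^2|=2\rho'|\Re t|$. Apply the maximum principle to $(t^2+\rho'^2)^2c(t)$. It follows that $c$ is bounded on each compact subset of $U$, uniformly in $x,y$ and the system.

\emph{Decay in a large field.} We use Dobrushin's contraction argument. In the real field $te_1$, the conditional law of one spin is $\nu_\zeta\propto e^{\zeta\cdot s}\mu_0$, where $|\zeta-te_1|\le2dR$. As $t\to\infty$, these laws concentrate at $e_1$, uniformly in $\zeta$. Choose $t_0$ such that $\int|s-e_1|^2d\nu_\zeta\le\varepsilon:=1/(4dR)$ for $t\ge t_0$. If $\phi$ is $1$-Lipschitz, then $\zeta\mapsto\int\phi\,d\nu_\zeta$ is $\varepsilon$-Lipschitz on this ball, because its gradient is $\Cov_{\nu_\zeta}(\phi,s)$.

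Let $A_0=\{x\}$ and $\phi_0=s_x^1$. Let $A_{k+1}$ be the set of neighbours of $A_k$ in $\La$, and put $\phi_{k+1}=\E[\phi_k\mid s_v,\ v\notin A_k]$. The sites of $A_k$ have the same parity, so their spins are conditionally independent. Hence $\phi_k$ depends only on the spins in $A_k$. The sum $L_k$ of its Lipschitz constants in these spins satisfies $L_{k+1}\le2dR\varepsilon L_k=L_k/2$. Let $n=|x-y|$. Since $y\notin A_k$ for $k<n$,
\[
|c(t)|=|\Cov(\phi_n,s_y^1)|\le2L_n\le2^{1-n}\qquad(t\ge t_0).
\]

\emph{Conclusion.} Take an open rectangle that contains $[0,t_0+1]$ and has its closure in $U$. Apply the two-constants theorem in this rectangle with the segment $[t_0,t_0+1]$ removed. It gives $G_{xy}=c(0)\le A2^{-\omega n}$, where $\omega>0$ is the harmonic measure of the segment seen from $0$. \qed

\subsection{Variance growth and proof of Theorem \ref{t:clt}}

The variance bound is proved as in \cite[Lemma 3.4]{DGTT}. One of the two parity classes of $\La$ has at least $|\La|/2$ sites. Given the other class, its spins are independent. Each of them has density at least $e^{-2(2d+1)R}$ with respect to $\mu_0$. Therefore
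\begin{equation}\label{e:var}
\Var[X]\ge\tfrac12e^{-2(2d+1)R}\,|\La|\int(s^1)^2d\mu_0 .
\end{equation}

Next, $\E_h[e^{uX}]=Z((h_x+u\theta)_x)/Z(h)$. This function has no zeros in a disk $|u|<r$, where $r>0$ depends only on the stated parameters. In case (i), Theorem \ref{t:LY} gives $r=\delta/\sqrt N$. In case (ii), Theorem \ref{t:gap} with $\tau=R$ gives
\[
r=\sqrt{R^2+(4N\Gamma)^{-2}}-R.
\]
Case (iii) reduces to case (ii) by Corollary \ref{c:decay}.

Since $|X|\le|\La|$, the real part of $\log\E_h[e^{uX}]$ is at most $r|\La|$ on this disk. The Borel--Carath\'eodory inequality gives $|\kappa_n(X)|\le2\,n!\,r^{1-n}|\La|$. Finally, apply Theorem \ref{t:marc} with $a=b=r/2$. We have $M\le r|\La|$, so $\lambda$ is bounded by \eqref{e:var}. This gives $\dks(\hat X)\le C|\La|^{-1/2}$. \qed

\begin{proof}[Proof of Corollary \ref{c:ON}]
After a rotation we may assume $h=|h|e_1\in\Omega$, so Theorem \ref{t:clt}(iii) applies. By Corollary \ref{c:decay} and Theorem \ref{t:gap}, $Z$ has no zeros in a complex ball around $h$ whose radius does not depend on $\La$. On this ball the functions $|\La|^{-1}\log Z$ have real part bounded above, and their values at $h$ are bounded. So they form a normal family. They converge at real points, so by Vitali's theorem their limit is holomorphic.

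For $d=2$, $N\ge3$ and every $\beta$, \cite[Theorem 1.1]{OAI} states that $\E_0[s_x\cdot s_y]\le Ae^{-m|x-y|}$ with $m>0$, uniformly over finite subgraphs of $\Z^2$ with free boundary conditions. Thus $\chi_\La$ is bounded.
\end{proof}

\section{Fluctuations of linear statistics of $\alpha$-determinantal processes}\label{s:det}

\begin{proof}[Proof of Theorem \ref{t:det}]
We may assume $\|\varphi\|_\infty=1$. Let $Q$ be the compression of $K$ to the support of $\varphi$, and put $T_u=Q^{1/2}(e^{u\varphi}-1)Q^{1/2}$. By \cite[Theorem 1.5]{ST}, for small $|u|$,
\begin{equation}\label{e:fred}
\E[e^{uX}]=\Det(I-\alpha T_u)^{-1/\alpha}.
\end{equation}
A moment generating function is singular at each finite endpoint of its interval of convergence. So \eqref{e:fred} holds on every disk about $0$ on which its right side is holomorphic.

Let $\alpha=-1/m$. Then the right side of \eqref{e:fred} is entire, and
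\[
I-\alpha T_u=(I-Q/m)+m^{-1}Q^{1/2}e^{u\varphi}Q^{1/2},\qquad0\le Q/m\le I .
\]
If $|\Im u|<\pi/2$, then $c=\inf\Re e^{u\varphi}>0$. The real part of the operator above is then at least $\min(1,c)I$, so its determinant is nonzero. Also, $|\Det(I+T)|\le e^{\|T\|_1}$ and $|\E X|\le\Tr Q$ give $M\le2e^a\Tr Q$ for every $a>0$. Apply Theorem \ref{t:marc} with $b=\pi/2$, and let $a\to\infty$. The conclusion follows, since $\limsup\lambda\le1+2/\pi$.

Let $\alpha>0$. Put $k=\alpha\|K\|_{\rm op}$ and $a=b=1/(8+8k)$. For $|u|\le2a$ we have $|e^{u\varphi}-1|\le2|u\varphi|$, and hence $\|\alpha T_u\|_{\rm op}\le1/2$. So the right side of \eqref{e:fred} is holomorphic and nonzero on this disk. With $V=\Tr(\varphi Q\varphi)$ we have
\[
\sigma^2=\Var[X]=V+\alpha\Tr(\varphi Q\varphi Q)\ge V.
\]
For $u=\pm a$, the inequality $-\log(1-t)\le t+t^2$, valid for $|t|\le1/2$, gives
\[
\log\E[e^{u(X-\E X)}]\le\Tr\big((e^{u\varphi}-1-u\varphi)Q\big)+\alpha\Tr T_u^2\le(1+4k)a^2V .
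\]
Thus $M\le(1+4k)a^2\sigma^2$, and $\lambda$ is bounded in terms of $k$. Theorem \ref{t:marc} completes the proof.
\end{proof}

\appendix
\section{Proof of Theorem \ref{t:marc}}\label{app}

As in \cite{MS,EF,DGTT}, we first show that $|\E[e^{uX}]|$ nearly decreases as $u$ moves away from the real axis. We measure the error against the variance, and then conclude with Rogosinski's argument for typically real functions \cite{Ro}.

We may assume $\E X=0$. We may also assume $b\le a$, since replacing $b$ by $\min(a,b)$ changes $\lambda$ by a bounded factor. Let $f=\log\E[e^{uX}]$ on the rectangle, with $f(0)=0$, and let $v=\Re f$. Then
\[
v(x+iy)\le v(x),\qquad0\le v(x)\le M .
\]
For real $|x|\le a/2$, the Borel--Carath\'eodory inequality gives $|f^{(n)}(x)|\le2M\,n!\,(2/b)^n$. Summing the Taylor series,
\[
|f''(x+iy)|\le B:=128M/b^2\qquad(|x|\le a/2,\ |y|\le b/4).
\]
Since $\partial_yv=-\Im f'$ vanishes on the real axis, $|\partial_yv|\le B|y|$ in this region.

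\emph{Step 1: a barrier.} Fix $0<t\le b/8$. On the rectangle $|x|\le a/2$, $0\le y\le t$, consider the harmonic function
\[
W(x,y)=v(x+i(t-y))-v(x+i(t+y))+2Bt^2\sin\Big(\frac{\pi y}{2t}\Big)\frac{\cosh(\pi x/2t)}{\cosh(\pi a/4t)} .
\]
It vanishes for $y=0$, and it is nonnegative for $y=t$. It is also nonnegative for $|x|=a/2$, because the difference of the first two terms has modulus at most $2Bty\le2Bt^2\sin(\pi y/2t)$. Hence $W\ge0$ throughout, and so $\partial_yW(x,0)\ge0$. For $|x|\le a/4$ this yields
\begin{equation}\label{e:barrier}
\Im f'(x+it)\ge-\pi Bt\,e^{-\pi a/(8t)} .
\end{equation}

\emph{Step 2: the cumulants.} Let $\rho=1/(20\lambda)$, so that $\rho\le b/20$. We have $a\lambda\ge1$, $(a/b)^2\le e^{a/b}$ and $128\pi\le e^6$. Therefore
\[
\frac{\pi B}{\sigma^2}=128\pi\,\frac{a^2}{b^2}\,\frac M{a^2\sigma^2}\le e^{7a\lambda}\le e^{\pi a/(8\rho)} .
\]
By \eqref{e:barrier}, the function $\phi(u)=f'(u)+\sigma^2u$ has nonnegative imaginary part on the upper half of the disk $|u|\le\rho$. Its Taylor coefficients $c_n$ are real, with $c_1=2\sigma^2$ and $c_n=\kappa_{n+1}(X)/n!$ for $n\ge2$. Since $|\sin n\vartheta|\le n\sin\vartheta$ on $[0,\pi]$,
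\[
|c_n|\rho^n=\frac2\pi\Big|\int_0^\pi\Im\phi(\rho e^{i\vartheta})\sin n\vartheta\,d\vartheta\Big|\le nc_1\rho .
\]
Thus $|\kappa_n(X)|\le2\,n!\,\sigma^2\rho^{2-n}$ for $n\ge3$, which is the cumulant bound.

\emph{Step 3: the distance.} By scaling we may assume $\sigma=1$. For real $|t|\le\rho/16$, Step 2 gives
\[
|f(it)+t^2/2|\le4|t|^3/\rho\le t^2/4,
\qquad\text{so}\qquad
\big|\E[e^{itX}]-e^{-t^2/2}\big|\le4\rho^{-1}|t|^3e^{-t^2/4}.
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Fe} now gives
\[
\dks(\hat X)\le C\int_{|t|\le\rho/16}\frac{|\E[e^{itX}]-e^{-t^2/2}|}{|t|}\,dt+\frac C\rho\le\frac{C'}\rho=20C'\lambda .\qquad\qed
\]

\end{document}
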